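\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{restated}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial E_\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}{^{\mathrm{ext}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Singularities of planar $\eps$-neighbourhoods]{On the Singularities of Planar $\eps$-neighbourhoods: A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lamb, Rasmussen and Timperi that, for every compact $E \subset \R^2$ and every $\eps > 0$, each non-smooth boundary point of the closed $\eps$-neighbourhood of $E$ is of exactly one of eight types. The only delicate boundary points are those with two opposite nearest points in $E$. We cut the complement along small circular arcs centred at such a point. Along each arc, the distance to one part of $E$ increases and the distance to the other part decreases, and this decides the type. The same argument shows that six of the types occur only countably often, and that the chain singularities form a closed, totally disconnected set.
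\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $E \subset \R^2$ be non-empty and compact, and let $\eps > 0$. We write
\[
E_\eps := \{ z \in \R^2 : \dist(z,E) \le \eps \}, \qquad \Omega := \R^2 \setminus E_\eps
\]
for the closed \emph{$\eps$-neighbourhood} of $E$ and its complement. Although $E_\eps$ is a union of equal discs, its boundary can have corners and cusps, and infinitely many components of $\Omega$ can accumulate at one point. Lamb, Rasmussen and Timperi~\cite{LRT} sorted all these possibilities into eight types, with no restriction on $E$ or $\eps$. Their proof first represents the boundary locally by graphs of functions, which are obtained as limits from finite subsets of $E$. The purpose of this paper is to derive the classification directly from the law of cosines.

\subsection{Main results}
We give a new proof of the following result, which is \cite[Theorem~1]{LRT}.\footnote{Numbered references to \cite{LRT} follow the version with the subtitle \emph{Singularities, Global Structure, and Curvature}.} The types are described in Definition~\ref{def:types}.

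\begin{mainthm}\label{thm:1}
Let $E \subset \R^2$ be compact, $\eps > 0$ and $x \in \bd$. Unless $\bd$ is a $C^1$-curve near $x$, the point $x$ is of exactly one of the following types: wedge \textup{(S1)}, sharp \textup{(S2)}, sharp-sharp \textup{(S3)}, shallow \textup{(S4)}, shallow-shallow \textup{(S5)}, chain \textup{(S6)}, chain-chain \textup{(S7)}, sharp-chain \textup{(S8)}.
\end{mainthm}

The proof is organised by the largest angle $\omega(x)$ that two nearest points of $E$ subtend at $x$. If $\omega(x) < \pi$, the type of $x$ can be read off from the definitions. If $\omega(x) = \pi$, then $\Omega$ is confined near $x$ to the two horns between a pair of tangent discs. We cut each relevant horn into circular arcs centred at $x$. By monotonicity, $\Omega$ meets each arc in a connected set, so everything depends on the open set $R$ of radii whose arcs meet $\Omega$. Either $R$ contains an interval $(0,\delta)$ or it does not. These two cases are the sharp and the chain geometry.

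Theorems 2 and 3 of \cite{LRT} then follow in a few lines each.

\begin{mainthm}\label{thm:2}
Each of the types \textup{S1, S2, S3, S4, S6} and \textup{S8} occurs at no more than countably many points of $\bd$.
\end{mainthm}

\begin{mainthm}\label{thm:3}
The points of types \textup{S6, S7} and \textup{S8} together form a closed, totally disconnected set.
\end{mainthm}

All three proofs use only compactness, connectedness and elementary calculus. The further results of \cite{LRT}, on positive reach, Jordan curves, rectifiability and curvature, are not treated here.

\subsection{Context}
The topology of the level sets of $\dist(\cdot,E)$ was described, for all but countably many levels, by Brown~\cite{Brown} and later, on surfaces, by Blokh, Misiurewicz and Oversteegen~\cite{BMO}. An analytical line of work goes back to Ferry~\cite{Ferry} and Fu~\cite{Fu}. It shows that $\bd$ is a Lipschitz manifold, and that $\overline\Omega$ has positive reach, whenever $\eps$ is a regular value of the distance function. Rataj and Zaj\'{\i}\v{c}ek characterised the smallness of the set of critical values~\cite{RZ20} and described planar sets of positive reach by semiconvex and semiconcave graphs~\cite{RZ17}. These results do not give Theorem~\ref{thm:1}, since at a critical value $\overline\Omega$ need not have positive reach. More recently, boundaries without any smooth points were constructed in \cite{LRT25}, and the number of components of $\Omega$ was studied in \cite{Guillaume}.

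The closest work is \cite{LRT} itself, which contains the only earlier proof of Theorem~\ref{thm:1} that we know. From it we take the definitions, the division into three cases by the position of the nearest points, and the idea of a sharp--chain alternative governed by an open subset of the line \cite[Proposition~4.2]{LRT}. Our Section~\ref{sec:basic} is a condensed version of facts from \cite[Chapter~2]{LRT}.

What is new is the proof of the alternative. In \cite{LRT} it rests on a local contribution property (Proposition~3.1), the uniform convergence of finite approximations (Lemma~3.4), the representation by graphs (Proposition~3.5) and an analysis of cones and components in $\Omega$ (Lemmas~3.8 and~3.9). The graphs must then be reparametrised by their distance from $x$, because the types are defined in terms of round half-discs. Here these steps are replaced by Lemma~\ref{lem:slices}, which works on circles from the start. A graph appears only in Proposition~\ref{prop:smooth}, whose statement is about graphs. Two auxiliary arguments are classical: the differentiation of a maximum in that proposition is Danskin's~\cite{Danskin}, and Lemma~\ref{lem:tips} belongs to the theory of contingents, for which see \cite[Chapter~IX]{Saks}. We include both proofs.

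\subsection{Structure of the paper}
Section~\ref{sec:basic} introduces contributors and outward directions and relates them to the angle $\omega$. Section~\ref{sec:local} contains the argument with circular arcs. In Section~\ref{sec:class} we define the eight types and prove Theorem~\ref{thm:1}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:sets}.

\section{$\eps$-neighbourhoods}\label{sec:basic}
All the notions below are invariant under similarities. We therefore assume from now on that $\eps = 1$, and we identify $\R^2$ with $\mathbb{C}$. We write $B_r(x)$ for the open disc and
\[
U_r(x,\xi) := \{ z \in B_r(x) : \langle z-x, \xi\rangle > 0 \}
\]
for its open half in the direction of a unit vector $\xi$. Note that $\bd = \overline\Omega \setminus \Omega$, and that $|z-y| \ge 1$ for all $z \in \overline\Omega$ and $y \in E$.

\subsection{Contributors and Outward Directions}
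We use the terminology of \cite[Chapter~2]{LRT}, to which we add the angle $\omega$.

\begin{definition}[Contributor, smooth point]\label{def:smooth}
The \emph{contributors} of $x \in \bd$ are the points of the non-empty compact set $\Pi(x) := \{ y \in E : |y-x| = 1\}$. We denote by $\omega(x) \in [0,\pi]$ the largest angle between $y-x$ and $y'-x$ for $y,y' \in \Pi(x)$. Thus $\omega(x) = 0$ means that $x$ has a unique contributor. The point $x$ is \emph{smooth} if $\omega$ vanishes at all boundary points in some neighbourhood of $x$, and is a \emph{singularity} otherwise.
\end{definition}

Proposition~\ref{prop:smooth} will show that this agrees with $C^1$-smoothness.

For $A \subset \R^2$, let $T_x(A)$ be the set of limits of $(z_n-x)/|z_n-x|$ with $z_n \in A \setminus\{x\}$ and $z_n \to x$. This is a closed subset of the unit circle. It is non-empty if $A$ accumulates at $x$, and $T_x(\overline A) = T_x(A)$.

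\begin{definition}[Outward direction, extremality]
The \emph{outward directions} at $x \in \bd$ are the elements of the non-empty closed set $\Xi(x) := T_x(\Omega)$. Whenever $\xi \in \Xi(x)$ and $y \in \Pi(x)$ satisfy $\langle y-x,\xi\rangle = 0$, both $\xi$ and $y$ are called \emph{extremal}. The extremal elements form the sets $\Xi\ext(x)$ and $\Pi\ext(x)$.
\end{definition}

\subsection{Basic Properties}
The next lemma comes from expanding $|z-y|^2$.

\begin{lemma}[Two inequalities]\label{lem:ineq}
Suppose that $0 \in \bd$.
\begin{enumerate}
\item[(i)] $\langle y,\xi\rangle \le 0$ for all $y \in \Pi(0)$ and $\xi \in \Xi(0)$.
\item[(ii)] Let $z_n \to 0$ and $y_n \in E$ with $|z_n-y_n| \le 1$. Then every accumulation point $y$ of $(y_n)$ lies in $\Pi(0)$. If moreover $z_n \neq 0$ and $z_n/|z_n| \to v$, then $\langle y,v\rangle \ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $z \in \Omega$ we have $|z-y| > 1 = |y|$, that is, $2\langle y, z/|z|\rangle < |z|$. Let $z \to 0$ with $z/|z| \to \xi$.

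(ii) From $|z_n-y_n| \le 1 \le |y_n|$ we get $|y_n| \to 1$ and $2\langle y_n,z_n\rangle \ge |z_n|^2 \ge 0$.
\end{proof}

Applying (ii) to boundary points $z_n \to x$ and their contributors, we see that $\omega$ is upper semicontinuous. Together with (i), this also gives
\begin{equation}\label{eq:tangent}
T_x(\bd) \subset \Xi\ext(x).
\end{equation}

\begin{prop}[Extremal contributors and directions]\label{prop:ext}
Let $x \in \bd$. Then $\Pi\ext(x) = \{y_1,y_2\}$ and $\Xi\ext(x) = \{\xi_1,\xi_2\}$, with repetitions allowed, and the angle between $y_1-x$ and $y_2-x$ is $\omega(x)$. Furthermore,
\begin{enumerate}
\item[(i)] if $\omega(x) < \pi$, then $\Xi(x)$ is an arc of length $\pi-\omega(x)$ with ends $\xi_1, \xi_2$;
\item[(ii)] if $\omega(x) = \pi$, then $\Xi(x) = \{\xi_1,\xi_2\}$, and $\xi_1 = \pm\xi_2$ is perpendicular to $y_1-x$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x = 0$ and write $\omega = \omega(0)$.

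(i) By Lemma~\ref{lem:ineq}(i), $\Pi(0)$ lies in a closed half-circle. After a rotation, it therefore lies in the arc $P := \{e^{i\varphi} : |\varphi| \le \omega/2\}$ and contains both its ends. Applied to these ends, the same inequality gives
\[
\Xi(0) \subset Q := \{ e^{i\theta} : |\theta-\pi| \le (\pi-\omega)/2 \}.
\]
A point of $P$ and a point of $Q$ have negative scalar product, except for the two orthogonal pairs of ends $(e^{\pm i\omega/2}, e^{\pm i(\pi+\omega)/2})$. So if $v \in Q$ is not an end, Lemma~\ref{lem:ineq}(ii) forces $v/n \in \Omega$ for all large $n$. As $\Xi(0)$ is closed, it equals $Q$, and the extremal elements are the ends of $P$ and $Q$.

(ii) There are two opposite contributors $\pm y_1$. By Lemma~\ref{lem:ineq}(i), every outward direction is perpendicular to them, and hence to no other contributor.
\end{proof}

\section{Local Structure of the Complement}\label{sec:local}
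In this section we fix a boundary point $x$ with $\omega(x) = \pi$ and a direction $\xi \in \Xi(x)$, and we describe $\Omega$ in the half-discs $U_r := U_r(x,\xi)$. By Proposition~\ref{prop:ext}(ii) we may choose coordinates with $x = 0$, $\xi = 1$ and $\pm i \in E$.

\subsection{Circular Slices}
For $0 < r < 1$, consider the arc
\[
C_r := \{ re^{i\theta} : |\theta| \le \arcsin(r/2) \}.
\]
Since $|re^{i\theta} \mp i|^2 = 1 + r(r \mp 2\sin\theta)$, this is the part of the right half-circle of radius $r$ that lies outside the open discs $B_1(\pm i)$. In particular, every $z \in \overline\Omega \cap U_1$ lies on $C_{|z|}$. The upper end of $C_r$ is at distance $1$ from $i$, and the lower end is at distance $1$ from $-i$.

If $z_n \in C_{r_n}$ and $r_n \to 0$, then $z_n/|z_n| \to \xi$. The only unit vectors perpendicular to $\xi$ are $\pm i$, so the two parts of Lemma~\ref{lem:ineq} show that
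\begin{equation}\label{eq:limits}
\text{points $y_n \in E$ with $|z_n-y_n| \le 1$ can accumulate only at $\pm i$.}
\end{equation}
Put $E^\pm := E \cap \overline{B_{1/4}(\pm i)}$. By \eqref{eq:limits} we can fix $\rho \in (0,1)$ such that, for $r < \rho$, every point of $E$ at distance at most $1$ from $C_r$ belongs to $E^+ \cup E^-$.

We call $z \in \bd \cap U_\rho$ a \emph{pinch point} if it has a contributor in $E^+$ and one in $E^-$. By \eqref{eq:limits} again, contributors in $E^\pm$ tend to $\pm i$ as $z \to 0$. Therefore, as $z \to 0$ in $\bd \cap U_\rho$,
\begin{equation}\label{eq:omega}
\omega(z) \to \pi \ \text{ along pinch points}, \qquad \omega(z) \to 0 \ \text{ along all other points}.
\end{equation}

\begin{lemma}[Circular slices]\label{lem:slices}
Let $0 < r < \rho$. Then
\begin{enumerate}
\item[(i)] $C_r \cap \Omega$ is an arc or is empty;
\item[(ii)] a point $z \in C_r \cap \bd$ is a pinch point if and only if $C_r \cap \Omega$ is empty.
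\end{enumerate}
\end{lemma}

\begin{proof}
Let $y = |y|e^{i\varphi} \in E^+$ and $re^{i\theta} \in C_r$. Then $|\varphi - \pi/2| < \pi/6$ and $|\theta| < \pi/6$, so $0 < \varphi-\theta < \pi$. It follows that
\[
|re^{i\theta}-y|^2 = r^2 + |y|^2 - 2r|y|\cos(\varphi-\theta)
\]
is strictly decreasing in $\theta$. Since $E^+$ is compact, $d^+ := \dist(\cdot,E^+)$ strictly decreases as one moves up $C_r$. Likewise, $d^- := \dist(\cdot,E^-)$ strictly increases. By the choice of $\rho$,
\[
C_r \cap \Omega = C_r \cap \{d^+ > 1\} \cap \{d^- > 1\},
\]
which proves (i).

If $z$ is a pinch point, then $d^+(z) = d^-(z) = 1$. Thus $d^+ < 1$ above $z$ and $d^- < 1$ below $z$, and $C_r$ misses $\Omega$. If $z$ is not a pinch point, we may assume by symmetry that $d^+(z) = 1 < d^-(z)$. Then $z$ is not the lower end of $C_r$, where $d^- \le 1$. The points of $C_r$ just below $z$ have $d^+ > 1$ and $d^- > 1$, so they lie in $\Omega$.
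\end{proof}

\subsection{Sharp and Chain Directions}
We now assemble the slices.

\begin{prop}[Sharp--chain alternative]\label{prop:alt}
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] \emph{($\xi$ is a sharp direction.)} The set $\Omega \cap U_\delta$ is connected for all small $\delta > 0$, and $\omega(z) \to 0$ as $z \to x$ in $\bd \cap U_1$.
\item[(ii)] \emph{($\xi$ is a chain direction.)} Every $U_\delta$ contains infinitely many components of $\Omega$, and there are $x_n \in \bd \cap U_1$ with $x_n \to x$ and $\omega(x_n) \to \pi$.
\end{enumerate}
\end{prop}

\begin{proof}
The two statements clearly exclude each other. The set
\begin{equation}\label{eq:R}
R := \{ |z| : z \in \Omega \cap U_\rho \} = \{ r \in (0,\rho) : C_r \cap \Omega \neq \varnothing \}
\end{equation}
is open, and it accumulates at $0$ because $\xi$ is an outward direction. For every open interval $I \subset R$, the open set
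\[
V(I) := \{ z \in \Omega \cap U_\rho : |z| \in I \}
\]
is connected. Indeed, suppose it were split into two disjoint non-empty open sets. By Lemma~\ref{lem:slices}(i), each slice $C_r \cap \Omega$ with $r \in I$ would lie in one of them, so their images under $z \mapsto |z|$ would split $I$ in the same way.

Suppose that $(0,\delta) \subset R$ for some, and hence for all small, $\delta > 0$. Then $\Omega \cap U_\delta = V((0,\delta))$ is connected, and $U_\delta$ contains no pinch point by Lemma~\ref{lem:slices}(ii). With \eqref{eq:omega}, this gives (i).

Otherwise both $R$ and $(0,\rho) \setminus R$ accumulate at $0$. Then $R$ has distinct components $I_n = (a_n,b_n)$ with $0 < a_n < b_n < \rho$ and $b_n \to 0$. The closure of $V(I_n)$ lies in the union of the arcs $C_r$ with $a_n \le r \le b_n$, and the arcs $C_{a_n}$ and $C_{b_n}$ miss $\Omega$. So the open connected set $V(I_n) \subset U_{b_n}$ is closed in $\Omega$, and is a component of $\Omega$. By compactness, its closure contains a point $x_n \in C_{b_n}$. This point lies in $\overline\Omega \setminus \Omega = \bd$, and it is a pinch point by Lemma~\ref{lem:slices}(ii). With \eqref{eq:omega}, this gives (ii).
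\end{proof}

\section{Classification of Boundary Points}\label{sec:class}
In this section we recall the eight types, identify the smooth points with the $C^1$ points, and prove Theorem~\ref{thm:1}.

\subsection{Types of Singularities}
A \emph{chain sequence} at $x \in \bd$ is a sequence of singularities $x_n \neq x$ with $x_n \to x$, whose extremal contributors $y_n, y_n'$ satisfy
\[
\langle y_n - x_n, \, y_n' - x_n \rangle \to -1.
\]
By Proposition~\ref{prop:ext}, this scalar product is $\cos\omega(x_n)$. The condition thus says that $\omega(x_n) \to \pi$, which by itself makes $x_n$ a singularity for all large $n$.

\begin{definition}[Types of singularities {\cite[Definition~4.1]{LRT}}]\label{def:types}
Let $x$ be a singularity with $\Xi\ext(x) = \{\xi_1,\xi_2\}$. Consider the following properties of $\xi \in \Xi\ext(x)$:
\begin{enumerate}
\item[(a)] $\Omega \cap U_\delta(x,\xi)$ is connected for some $\delta > 0$;
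\item[(b)] some $U_\delta(x,\xi)$ contains a chain sequence at $x$;
\item[(c)] every $U_\delta(x,\xi)$ contains a boundary point with more than one contributor.
\end{enumerate}
The point $x$ is of type
\begin{enumerate}
\item[\textbf{S1}] (\emph{wedge}) if $\xi_1 \neq \pm\xi_2$;
\item[\textbf{S2}] (\emph{sharp}) if $\xi_1 = \xi_2$ and $\Omega \cap B_\delta(x)$ is connected for some $\delta > 0$;
\item[\textbf{S3}] (\emph{sharp-sharp}) if $\xi_1 = -\xi_2$, $\omega(x) > 0$, and both directions satisfy (a);
\item[\textbf{S4}] (\emph{shallow}) if $\omega(x) = 0$ and exactly one of $\xi_1,\xi_2$ satisfies (c);
\item[\textbf{S5}] (\emph{shallow-shallow}) if $\omega(x) = 0$ and both directions satisfy (c);
\item[\textbf{S6}] (\emph{chain}) if $\xi_1 = \xi_2$ and there is a chain sequence at $x$;
\item[\textbf{S7}] (\emph{chain-chain}) if $\xi_1 = -\xi_2$ and both directions satisfy (b);
\item[\textbf{S8}] (\emph{sharp-chain}) if $\xi_1 = -\xi_2$, one direction satisfies (a), and the other (b).
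\end{enumerate}
\end{definition}

\begin{remark}
We have written out two conditions that are implicit in \cite{LRT}. The first is that a point of type S3 has more than one contributor. This is how the type is used in the proof of \cite[Theorem~1]{LRT}, and it keeps shallow points out of S3. The second is that $x_n \neq x$ in a chain sequence. Without it, a constant sequence would put every point of type S2 into S6.
\end{remark}

\subsection{Smooth Points}
We say that $\bd$ is a \emph{$C^1$-curve near $x$} if, in some neighbourhood of $x$ and in suitable Cartesian coordinates, it is the graph of a $C^1$-function on an open interval. The next statement corresponds to \cite[Proposition~4.6]{LRT}.

\begin{prop}[Smoothness]\label{prop:smooth}
A point $x \in \bd$ is smooth if and only if $\bd$ is a $C^1$-curve near $x$.
\end{prop}

\begin{proof}
Let $x = 0$ be smooth, with $\Pi(0) = \{-i\}$, and put $F := E \cap \overline{B_{1/4}(-i)}$. By Lemma~\ref{lem:ineq}(ii), a point $s+it$ near $0$ is at distance greater than $1$ from every point of $E \setminus F$. Hence it lies in $E_\eps$ if and only if
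\[
t \le f(s) := \max_{y \in F} h(s,y), \qquad \text{where } h(s,a+ib) := b + \sqrt{1-(s-a)^2}.
\]
So near $0$ the boundary is the graph of the continuous function $f$, and the maximisers $y$ are the contributors of $s+if(s)$. For small $|s|$ the maximiser $y(s)$ is thus unique, and by compactness it depends continuously on $s$. The inequalities
\[
h(s',y(s)) - h(s,y(s)) \le f(s')-f(s) \le h(s',y(s')) - h(s,y(s'))
\]
and the mean value theorem give $f'(s) = (\partial_s h)(s,y(s))$, which is continuous.

Conversely, let $\bd$ be a $C^1$-curve near $x$, and suppose that a point $z$ of this curve has two contributors. Since $z$ is a nearest point of the curve to each of them, they lie on the normal at $z$, one on each side. The curve cuts a suitable neighbourhood of $z$ into two connected pieces that miss $\bd$. Each piece meets $E_\eps$ along the normal, so both lie in $E_\eps$. This makes $z$ an interior point of $E_\eps$, a contradiction.
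\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
By Proposition~\ref{prop:smooth}, the theorem can be restated as follows.

\begin{restated}[Classification]
Every singularity $x \in \bd$ is of exactly one of the types \textup{S1--S8}.
\end{restated}

\begin{proof}
We distinguish three cases. In each of them, Proposition~\ref{prop:ext} gives the relative position of $\xi_1$ and $\xi_2$.

(i) Let $0 < \omega(x) < \pi$. Then $\xi_1 \neq \pm\xi_2$, so $x$ is of type S1 and of no other type.

(ii) Let $\omega(x) = 0$. Then $\xi_1 = -\xi_2$, and there is no chain sequence at $x$ because $\omega$ is upper semicontinuous. This leaves S4 and S5, which exclude each other. By \eqref{eq:tangent}, all boundary points $z \neq x$ near $x$ lie in $U_1(x,\xi_1) \cup U_1(x,\xi_2)$. As $x$ is not smooth, at least one of the two directions satisfies (c). So $x$ is of type S4 or S5.

(iii) Let $\omega(x) = \pi$. Then $\xi_1 = \pm\xi_2$, and S1, S4 and S5 are excluded. By Proposition~\ref{prop:alt}, each $\xi_j$ is either a sharp direction, which satisfies (a) but not (b), or a chain direction, which satisfies (b) but not (a). If $\xi_1 = -\xi_2$, the one type of $x$ is therefore S3, S8 or S7, according as the number of chain directions is $0$, $1$ or $2$.

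If $\xi_1 = \xi_2 = \xi$, only S2 and S6 remain. Here $T_x(\overline\Omega) = \{\xi\}$, so
\[
\overline\Omega \cap B_\delta(x) \subset U_\delta(x,\xi) \cup \{x\} \quad \text{for all small } \delta > 0.
\]
If $\xi$ is a sharp direction, it follows that $\Omega \cap B_\delta(x)$ is connected for small $\delta$ and that there is no chain sequence at $x$. Thus $x$ is of type S2 and not S6. If $\xi$ is a chain direction, there is a chain sequence at $x$, and every $B_\delta(x)$ contains infinitely many components of $\Omega$. Thus $x$ is of type S6 and not S2.
\end{proof}

\section{Structure of the Set of Singularities}\label{sec:sets}
We finish with the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}. Let $S$ be the set of all singularities, $\cC$ the set of those of types S6--S8, and $K := \{x \in \bd : \omega(x) = \pi\}$. The preceding proof shows that $K$ consists of the points of types S2, S3 and S6--S8.

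\subsection{Proof of Theorem~\ref{thm:2}}
One classical observation covers all six types.

\begin{lemma}[Countably many tips]\label{lem:tips}
For any $A \subset \R^2$, there are at most countably many $x \in A$ for which $T_x(A)$ lies in an open half-circle.
\end{lemma}

\begin{proof}
For such an $x$, compactness of $T_x(A)$ gives $q \in \mathbb{Q}^2$ with $\langle q,v\rangle < 0$ for all $v \in T_x(A)$. Then $\langle q,z-x\rangle < 0$ for all $z \in A \setminus \{x\}$ near $x$. So $x$ is the unique maximiser of $\langle q,\cdot\rangle$ on $A \cap D$ for some disc $D$ with rational centre and radius. The pair $(q,D)$ determines $x$, and there are countably many such pairs.
\end{proof}

\begin{restated}[Countability]
The points of types \textup{S1--S4, S6} and \textup{S8} form an at most countable set.
\end{restated}

\begin{proof}
We apply Lemma~\ref{lem:tips} to $\overline\Omega$, $S$ and $K$. At a point $x$ of type S1, S2 or S6, the set $T_x(\overline\Omega) = \Xi(x)$ is a single point or an arc shorter than $\pi$. At a point of type S4, let $\xi$ be the extremal direction that fails (c). All boundary points in some $U_\delta(x,\xi)$ are then smooth, so $T_x(S) \subset \{-\xi\}$ by \eqref{eq:tangent}. At a point of type S3 or S8 there is a sharp direction $\xi$, and $T_x(K) \subset \{-\xi\}$ by \eqref{eq:tangent} and Proposition~\ref{prop:alt}(i).
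\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
Here the set of radii \eqref{eq:R} is used once more.

\begin{restated}[Chain singularities]
The set $\cC$ is closed and totally disconnected.
\end{restated}

\begin{proof}
Let $x_n \in \cC \setminus \{x\}$ with $x_n \to x$. Then $\omega(x_n) = \pi$, and $\omega(x) = \pi$ by upper semicontinuity. A subsequence of $(x_n)$ lies in $U_1(x,\xi)$ for some $\xi \in \Xi(x)$. This $\xi$ cannot be a sharp direction, so $x \in \cC$. Hence $\cC$ is closed.

We show that even the larger set $K$ is totally disconnected. Fix $x \in K$, and for $j = 1,2$ let $\rho_j$ and $R_j$ be the radius and the open set \eqref{eq:R} that belong to $\xi_j$. Every $z \in K \setminus \{x\}$ close enough to $x$ lies in some $U_{\rho_j}(x,\xi_j)$ by \eqref{eq:tangent}, and is a pinch point by \eqref{eq:omega}. Lemma~\ref{lem:slices}(ii) gives $|z-x| \notin R_j$, while $z \in \overline\Omega$ gives $|z-x| \in \overline{R_j}$. So all small positive distances from $x$ to points of $K$ lie in the nowhere dense set $\partial R_1 \cup \partial R_2$. A connected subset of $K$ containing $x$ and another point would realise every small distance, which is impossible.
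\end{proof}

\end{document}
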